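\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\lft}{\mathrel{\lambda}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\vdir}{\mathit{dir}}
\newcommand{\vfirst}{\mathit{first}}
\newcommand{\vlast}{\mathit{last}}
\newcommand{\vlow}{\mathit{low}}
\newcommand{\vred}{\mathit{red}}

\title{Restricted 2-Chain Subgraph Cover and Recognition of
Simple-Triangle Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Restricted 2-Chain Subgraph Cover in Linear Time}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The restricted 2-chain subgraph cover problem asks for two chain subgraphs
that cover a bipartite graph, the first of which must avoid a prescribed set
of edges. Takaoka introduced it in order to recognize simple-triangle graphs,
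and solved it by an algorithm whose worst-case time bound is $O(n^4)$.
We solve it in $O(n+m)$ time, where $n$ and $m$ are the numbers of vertices
and edges. The same method recognizes simple-triangle graphs and trapezoid
graphs in $O(n+m)$ time and constructs their representations. The best
previous bounds known to us for these two classes are $O(nm)$ and $O(n^2)$,
respectively. The algorithm builds a planar concept lattice from a narrow
band of the adjacency matrix, and then selects an embedding of the lattice by
solving a 2CNF formula of linear size.
\end{abstract}

\section{Introduction}
Fix two horizontal lines in the plane. A \emph{trapezoid graph} is the
intersection graph of trapezoids, each spanned by an interval on the upper
line and an interval on the lower line~\cite{CK87,DGP88}. If every upper
interval is a single point, the graph is a \emph{simple-triangle graph}, or
\emph{PI graph}~\cite{CK87}. We call that point the \emph{apex} of the
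triangle and the lower interval its \emph{base}. Both classes contain all
interval graphs and all permutation graphs.

Interval graphs and permutation graphs can be recognized in linear time, but
the known algorithms for the two larger classes are slower. Let $n$, $m$, and
$\bar m$ count the vertices, edges, and non-edges of the input. Ma and
Spinrad~\cite{MS94} recognize trapezoid graphs in $O(n^2)$ time. For
simple-triangle graphs, the first polynomial bound was $O(n^2\bar m)$, due to
Mertzios~\cite{Mertzios15}. Takaoka~\cite{Takaoka17} simplified that algorithm
by means of the \emph{restricted 2-chain subgraph cover} problem. He later
reached $O(nm)$ time~\cite{Takaoka20} through a vertex ordering
characterization~\cite{Takaoka18}.

Here we give a linear-time algorithm for the restricted 2-chain subgraph cover
problem. The bipartite graphs that arise from the recognition problems always
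have $\Theta(n^2)$ edges, so this alone would give quadratic recognition
algorithms. Our algorithm, however, works on a compressed description of the
bipartite graph, and this makes recognition linear as well. All algorithms are
deterministic, take adjacency lists as input, and run on a RAM with
$O(\log n)$-bit words.

\subsection{Linear-Interval Cover}
We recall how recognition leads to a covering problem. A set of trapezoids
between the two lines is partially ordered by the relation ``lies entirely to
the left of''. The orders obtained in this way are the \emph{trapezoid
orders}, and those obtained from triangles with apices on the upper line are
the \emph{linear-interval orders}. Such an order is a transitive orientation
of the complement of the intersection graph. The choice of the orientation is
immaterial.

\begin{theorem}[\cite{COS08,HKM91}]\label{thm:invariant}
If $H$ is a simple-triangle graph [resp., a trapezoid graph], then every
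transitive orientation of its complement is a linear-interval order
[resp., a trapezoid order].
\end{theorem}

If the complement of $H$ has a transitive orientation, a linear extension of
one such orientation can be found in time linear in the size of
$H$~\cite{MS99}.

A bipartite graph is a \emph{chain graph} if it has no induced $2K_2$, or
equivalently, if the neighborhoods of the vertices on one side are nested.
A \emph{2-chain subgraph cover} of $G=(U,V,E)$ is a pair $(G_1,G_2)$ of chain
graphs on $U\cup V$ whose edge sets have union $E$. For a partial order
$P=(W,\prec)$, let $G_P$ be the bipartite graph on $W$ and a copy
$W'=\{w' \mid w\in W\}$ in which $uw'$ is an edge exactly when $u\not\prec w$.
Put $E_0=\{ww' \mid w\in W\}$. If $P$ is a trapezoid order, then $G_P$ has a
2-chain subgraph cover, with one chain graph for each of the two
lines~\cite{MS94}. For triangles, one more condition appears.

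\begin{theorem}[\cite{Mertzios15}]\label{thm:mertzios}
The order $P$ is a linear-interval order if and only if $G_P$ has a 2-chain
subgraph cover $(G_1,G_2)$ in which $G_1$ avoids $E_0$.
\end{theorem}

\subsection{Restricted 2-Chain Subgraph Cover}\label{sect:problem}
The problem of~\cite{Takaoka17} allows any set of edges in place of $E_0$.
\begin{center}
\fbox{\parbox{0.93\linewidth}{
{\sc Restricted 2-Chain Subgraph Cover}\\[.8ex]
\emph{Instance:} A bipartite graph $G=(U,V,E)$ and a set $F\subseteq E$.\\
\emph{Task:} Output a 2-chain subgraph cover $(G_1,G_2)$ of $G$ in which
$G_1$ avoids $F$, or report that there is none.}}
\end{center}
We call such a cover a \emph{restricted cover}. The time bound
in~\cite{Takaoka17} is $O(m\hat m+\min\{m^2,\hat m(\hat m+|F|)\})$, where
$m=|E|$ and $\hat m=|U||V|-m$. Our main results are as follows.

\begin{theorem}\label{thm:main}
There is an $O(n+m)$-time algorithm for the restricted 2-chain subgraph cover
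problem, where $n=|U|+|V|$ and $m=|E|$.
\end{theorem}

\begin{theorem}\label{thm:recognition}
Given a graph with $n$ vertices and $m$ edges, one can decide in $O(n+m)$ time
whether it is a simple-triangle graph, and construct a representation if it
is. The same holds for trapezoid graphs.
\end{theorem}

We now introduce the notions behind the algorithm. A \emph{non-edge} of $G$ is
a pair $uv\notin E$ with $u\in U$ and $v\in V$. Two edges are \emph{in
conflict} if they induce a $2K_2$ in $G$. An edge is \emph{committed} if it is
in conflict with some edge, and $E_c$ is the set of committed edges. In any
2-chain subgraph cover, each of two conflicting edges lies in exactly one of
the chain graphs, and they lie in different ones.

A \emph{concept} is a pair $x=(A_x,B_x)$ in which $B_x$ consists of the
vertices of $V$ with no neighbor in $A_x$, and $A_x$ consists of the vertices
of $U$ with no neighbor in $B_x$. The concepts form a lattice
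$\Lat$~\cite{GW99} under the order
\[
x\le y \iff A_x\subseteq A_y \iff B_x\supseteq B_y
\iff \text{no edge joins $A_x$ and $B_y$}.
\]
For $u\in U$, let $\gamma(u)$ be the least concept $x$ with $u\in A_x$. For
$v\in V$, let $\gamma(v)$ be the greatest concept $x$ with $v\in B_x$. Then
$B_{\gamma(u)}$ and $A_{\gamma(v)}$ are the sets of non-neighbors of $u$ and
of $v$, respectively. The edges in conflict with an edge $uv$ are precisely
those joining $A_{\gamma(v)}$ and $B_{\gamma(u)}$. Hence a pair $uv$ is
\begin{itemize}
\item a non-edge if $\gamma(u)\le\gamma(v)$;
\item an uncommitted edge if $\gamma(v)<\gamma(u)$;
\item a committed edge if $\gamma(u)$ and $\gamma(v)$ are incomparable.
\end{itemize}

A \emph{conjugate} of $\Lat$ is a transitive orientation $\lambda$ of its
incomparability graph. The relations ${<}\cup\lambda$ and
${<}\cup\lambda^{-1}$ are then linear orders with intersection
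$<$~\cite{DM41}. Let $X(x),Y(x)\in\{1,\dots,|\Lat|\}$ be the positions of $x$
in these two orders. A conjugate is always stored as the pair $(X,Y)$. For a
vertex $w$, we abbreviate $X(\gamma(w))$ and $Y(\gamma(w))$ to $X(w)$ and
$Y(w)$. An edge $uv$ is \emph{red} if $\gamma(u)\lft\gamma(v)$. Thus, for
$u\in U$ and $v\in V$,
\begin{equation}\label{eq:types}
\begin{aligned}
uv \text{ is a non-edge} &\iff X(u)\le X(v) \text{ and } Y(u)\le Y(v),\\
uv \text{ is a red edge} &\iff X(u)<X(v) \text{ and } Y(u)>Y(v),\\
uv \text{ is a non-red edge} &\iff X(u)>X(v).
\end{aligned}
\end{equation}
As in~\cite{Takaoka17}, a \emph{configuration $(C)$} consists of an edge
$uv\in F$, two red edges $\bar uv$ and $u\bar v$, and a non-edge
$\bar u\bar v$. A conjugate is \emph{good} if no edge of $F$ is red and there
is no configuration $(C)$. The next theorem is a lattice version of the
characterization in~\cite{Takaoka17}. It follows from
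Lemmas~\ref{lem:necessary} and~\ref{lem:add}.

\begin{theorem}\label{thm:good}
The graph $G$ has a restricted cover if and only if $\Lat$ has a good
conjugate.
\end{theorem}

The algorithm has five steps.
\begin{description}
\item[Step 1:] Compute a description of $G$ of linear size, called a band.
\item[Step 2:] Sort the matrix of non-edges into a doubly lexical ordering.
\item[Step 3:] Read off the Hasse diagram of $\Lat$, and find one conjugate by
planarity testing.
\item[Step 4:] Turn this conjugate into a good one by solving 2SAT.
\item[Step 5:] Construct a restricted cover from the good conjugate.
\end{description}
Sections~\ref{sect:band}--\ref{sect:add} treat these steps in turn, and
Section~\ref{sect:draw} proves Theorem~\ref{thm:recognition}.

\subsection{Related Work}
Covering a bipartite graph by $k$ chain subgraphs is NP-complete for every
fixed $k\ge3$~\cite{Yannakakis82}. For $k=2$ and $F=\emptyset$, the fastest
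algorithm we know of takes $O(n^2)$ time~\cite{MS94}, so
Theorem~\ref{thm:main} also improves the unrestricted case on sparse graphs.
Another line of work 2-colors the graph of conflicts between edges; see
\cite{FJ19} and its references. That graph can have $\Theta(m^2)$ edges, and
we never construct it.

The link between chain covers and order dimension is
classical~\cite{Cogis82} and underlies~\cite{MS94}. Its form for concept
lattices is \cite[Theorem~46]{GW99}, and Zschalig~\cite{Zschalig07} relates
2-colorings of conflicts to planar concept lattices. The first part of
Lemma~\ref{lem:necessary} belongs to this theory. The use of 2SAT for the
restriction comes from~\cite{Mertzios15,Takaoka17}.

Doubly lexical orderings were studied by Lubiw~\cite{Lubiw87}. They can be
computed with a logarithmic overhead for sparse matrices~\cite{PT87} and in
time linear in the number of cells for dense ones~\cite{Spinrad93}. Eschen and
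Spinrad~\cite{ES93} applied them to the recognition of circular-arc graphs.
Our Step~2 is a partition refinement in the spirit of~\cite{Spinrad93}.
Brucker and Pr\'ea~\cite{BP15} showed that the concept lattice of a totally
balanced matrix, with its cover graph, can be read from a doubly lexical
ordering in time linear in the number of cells. Step~3 uses their idea, with
proofs given here because we cannot afford to visit every cell.

The new ingredients are the bands, which confine Steps~2 and~3 to $O(n+m)$
cells, the formula of linear size in Step~4, and the direct constructions of
the cover and of the triangles.

\section{Algorithm}\label{sect:algorithm}
We analyze the steps for instances that have a solution. The other instances
are handled at the end of Sections~\ref{sect:add} and~\ref{sect:draw}, by
limiting the running time and checking the output.

\subsection{Finding a Band}\label{sect:band}
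A \emph{band} of $G=(U,V,E)$ consists of the following data:
\begin{itemize}
\item an ordering $u_1,\dots,u_p$ of $U$ and, for each $v\in V$, its
\emph{level} $\ell(v)=\min\{i \mid u_iv\in E\}$, which is $p+1$ if $v$ is
isolated;
\item for each $i$, an integer $h_i$ with $1\le h_i\le i$ such that $u_i$ is
adjacent to all vertices of level less than $h_i$;
\item for each $i$, a table of the adjacencies between $u_i$ and its
\emph{window} $W_i=\{v\in V \mid h_i\le\ell(v)\le i\}$;
\item a list $E^*$ of edges that includes all committed edges.
\end{itemize}
Since $u_i$ has no neighbor of level greater than $i$, a band determines $G$.
Its \emph{size} is $N=|U|+|V|+\sum_i|W_i|+|E^*|$. When $V$ is sorted by level,
each window is an interval, so adjacency can be tested in constant time.

\begin{lemma}\label{lem:band1}
If $G$ has a 2-chain subgraph cover, then a band of $G$ of size $O(n+m)$ can
be found in $O(n+m)$ time.
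\end{lemma}
\begin{proof}
Sort $U$ by nondecreasing degree, and take $h_i=1$ and $E^*=E$. Then $W_i$ is
the union of the neighborhoods of $u_1,\dots,u_i$. In either chain graph of a
cover, the neighborhoods of these vertices are nested, so their union has at
most $\deg(u_i)$ elements. Thus $|W_i|\le2\deg(u_i)$ and $\sum_i|W_i|\le2m$.
The levels and tables are obtained by bucket sorting and scanning the
adjacency lists. \qed
\end{proof}

The second construction extends the well-known fact that, in a linear
extension, the distance between two incomparable elements is at most the sum
of their degrees in the incomparability graph.

\begin{lemma}\label{lem:band2}
Let $H$ be a graph with $n$ vertices and $m$ edges, and let $P=(W,\prec)$ be a
transitive orientation of its complement. From $H$ and a linear extension of
$P$, a band of $G_P$ of size $O(n+m)$ can be found in $O(n+m)$ time.
\end{lemma}
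\begin{proof}
Let $\Pred(w)$ and $\Succ(w)$ be the sets of elements below and above $w$. We
obtain $|\Succ(w)|$ by counting the non-neighbors of $w$ that follow it in the
given extension, in $O(1+\deg w)$ time. Sort $W$ as $w_1,\dots,w_n$ by
nonincreasing $|\Succ(w)|$. This is again a linear extension, and we use it as
the ordering of the band. Write $d_i$ for the degree of $w_i$ in $H$. The
level $\ell_j$ of $w_j'$ is the least index in the closed neighborhood of
$w_j$ in $H$. In particular, $\ell_j\le j$.

Take $h_i=\ell_i$. If $\ell_j<\ell_i$, then $w_{\ell_j}\prec w_i$ and
$w_{\ell_j}\not\prec w_j$. Hence $w_i\not\prec w_j$, that is, $w_iw_j'$ is an
edge, as required.

We claim that
\begin{equation}\label{eq:near}
\ell_j\le i<j \quad\Longrightarrow\quad j-i\le d_i+d_j .
\end{equation}
Put $h=\ell_j$. Since $w_h\not\prec w_j$, the sets $\Succ(w_h)$, $\Pred(w_j)$,
and $\{w_h\}$ are pairwise disjoint. Moreover,
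$|\Succ(w_h)|\ge|\Succ(w_i)|\ge n-i-d_i$ and $|\Pred(w_j)|\ge j-1-d_j$.
Adding the three sizes gives~\eqref{eq:near}.

Suppose $w_j'\in W_i$, that is, $\ell_i\le\ell_j\le i$. If $i<j$,
then~\eqref{eq:near} applies. If $j<i$, then $\ell_i\le j$, and it applies
with $i$ and $j$ exchanged. In all cases $|i-j|\le2\max\{d_i,d_j\}$. Charging
each pair to its member of larger degree yields
$\sum_i|W_i|\le n+2\sum_i4d_i=n+16m$. The table of $W_i$ is filled after
marking the neighbors of $w_i$ in $H$.

Finally, let $E^*$ consist of the $2m$ pairs $uw'$ with $uw\in E(H)$. Any
other edge $uw'$ of $G_P$ has $w\preceq u$. An edge $ab'$ in conflict with it
would satisfy $a\prec w\preceq u\prec b$, which is impossible. So $E^*$
includes all committed edges. \qed
\end{proof}

From now on we are given a band of size $N$. We add an isolated vertex to each
side of $G$, placing the new vertex of $U$ first with an empty window. This
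changes neither the problem nor the order of magnitude of $N$. We also assume
$E\neq\emptyset$, the other case being trivial.

\subsection{Sorting Rows and Columns}\label{sect:sort}
Let $M$ be the matrix with rows $U$ and columns $V$ that has $1$ at the
non-edges and $0$ at the edges. Put $p=|U|$ and $q=|V|$. An ordering of the
rows and columns is \emph{doubly lexical} if the rows, read from left to
right, are lexicographically nonincreasing, and so are the columns, read from
top to bottom.

We keep the columns in an array, divided into consecutive \emph{classes}.
Initially the classes are the sets of columns of equal level, arranged by
decreasing level. For $u=u_i$, let $a_u$ be the number of columns of level
greater than $i$, and let $b_u=a_u+|W_i|$. Both numbers are boundaries of
classes. We will only permute columns within a class and split classes, so the
following stays true:
\begin{equation}\label{eq:window}
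\text{row $u$ has $1$ in all positions $\le a_u$ and $0$ in all positions
$>b_u$.}
\end{equation}
Each row $u$ also has a pointer $c_u\le b_u$, initially $a_u$. The pointer is
always a class boundary, and row $u$ is constant on every class within
positions $1,\dots,c_u$. Its entries in these positions therefore never change
again.

The procedure $\textsc{Sort}(R,k)$ receives a set $R$ of rows that agree in
positions $1,\dots,k-1$ and satisfy $c_u\ge k-1$. It does nothing if $R$ is
empty, and otherwise it proceeds as follows.
\begin{enumerate}
\item Set aside the rows of $R$ with $b_u<k$.
\item Take in turn each remaining row $u$ with $c_u=k-1$. Let $K$ be the class
that currently starts at position $k$. Increase $c_u$ by $|K|$, and split $K$
into the columns where $u$ has $1$, followed by those where $u$ has $0$,
discarding an empty part.
\item Divide the remaining rows into $R^1$ and $R^0$ according to their entry
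in position $k$. Call $\textsc{Sort}(R^1,k+1)$, then
$\textsc{Sort}(R^0,k+1)$, and then output the rows set aside.
\end{enumerate}

\begin{lemma}\label{lem:sort}
The call $\textsc{Sort}(U,1)$ produces a doubly lexical ordering of $M$ that
satisfies~\eqref{eq:window}. It can be implemented in $O(N)$ time.
\end{lemma}
\begin{proof}
A row set aside has only zeros from position $k$ on, so the rows are output in
nonincreasing order. A row is output only when $c_u=b_u$, and it is then
constant on every class. In particular, the columns of a final class are
identical.

Now let column $v$ precede column $\bar v$ in a different final class. It
suffices to find a row $u$ that has $1$ at $v$ and $0$ at $\bar v$, such that
no earlier row has $0$ at $v$ and $1$ at $\bar v$.

\textbf{Case 1:} The two columns were in different initial classes. Take
$u=u_i$ with $i=\ell(\bar v)$. This row has $0$ at $\bar v$, and it has $1$ in
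all positions up to that of $v$, because $\ell(v)>i$. Every earlier row is
lexicographically at least as large, and so it has $1$ at $v$.

\textbf{Case 2:} The two columns were separated when a row $u$ split a class
$K$ in the call $\textsc{Sort}(R,k)$. Then $u$ has $0$ at $\bar v$, and it has
$1$ in all positions from $k$ to that of $v$. An earlier row of $R$ agrees
with $u$ before position $k$, and so it has $1$ at $v$. An earlier row outside
$R$ was output before this call began, and so it is constant on $K$.

For the running time, consider the at most $q+1$ calls in which the common
prefix of the rows consists of ones. As long as $k\le a_u$, row $u$ belongs to
such a call, where it is merely passed on to $R^1$. We therefore leave it out,
and insert it into the call of this kind with $k=a_u+1$. These $q+1$ calls are
made even when their explicit set of rows is empty. Row $u$ now occurs in
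$b_u-a_u+1$ calls, and the classes that it scans have total size $b_u-a_u$.
The total time is $O(p+q+\sum_u(b_u-a_u))=O(N)$. \qed
\end{proof}

\subsection{Building the Lattice}\label{sect:lattice}
We begin with the consequences of having a cover.

\begin{lemma}\label{lem:necessary}
If $G$ has a restricted cover, then $\Lat$ has a good conjugate, and the
bipartite graph of non-edges has no induced cycle of length at least six.
\end{lemma}
\begin{proof}
Let $(G_1,G_2)$ be a restricted cover, and let $x,y$ be incomparable concepts.
There are edges in both $A_x\times B_y$ and $A_y\times B_x$, and every edge of
the first set is in conflict with every edge of the second. Hence the edges of
one set lie only in $G_1$, and those of the other lie only in $G_2$. Define
$x\lft y$ if the edges of $A_x\times B_y$ lie in $G_1$.

Suppose $x\lft y\lft z$. Choose edges $uv\in A_x\times B_y$ and
$\bar u\bar v\in A_y\times B_z$. Both lie in the chain graph $G_1$, while
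$\bar uv$ is a non-edge. So $u\bar v\in A_x\times B_z$ is an edge of $G_1$.
The same argument for $G_2$ gives an edge in $A_z\times B_x$. Thus $x$ and $z$
are incomparable and $x\lft z$. This shows that $\lambda$ is a conjugate. Its
red edges are the committed edges of $G_1$. None of them is in $F$, and a
configuration $(C)$ would be an induced $2K_2$ of $G_1$. So $\lambda$ is good.

Consider a cycle of non-edges of length at least six. Choose $u\in U$ on it
with $X(u)$ maximum. Let $v,\bar v$ be its neighbors on the cycle, with
$Y(v)\le Y(\bar v)$, and let $\bar u$ be the other neighbor of $v$ on the
cycle. By~\eqref{eq:types}, $X(\bar u)\le X(u)\le X(\bar v)$ and
$Y(\bar u)\le Y(v)\le Y(\bar v)$. Hence $\bar u\bar v$ is a non-edge, and it
is a chord of the cycle. \qed
\end{proof}

Number the rows and columns according to Lemma~\ref{lem:sort}, and write
$a_i,b_i$ for the values in~\eqref{eq:window} that belong to row $i$. By
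Lemma~\ref{lem:necessary}, $M$ is totally balanced. Lubiw~\cite{Lubiw87}
proved that a doubly lexical ordering of such a matrix has no submatrix
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$; her statement
uses the reverse order of both rows and columns. Let $R_i$ be the set of
columns where row $i$ has $1$, and let $C_k$ be the set of rows where column
$k$ has $1$. Her theorem says that
\begin{equation}\label{eq:prefix}
R_h\cap R_i \text{ is an initial segment of } R_i \text{ whenever } h<i,
\end{equation}
and likewise for the sets $C_k$.

Because of the two isolated vertices, both sides of every concept are
nonempty. The sets $B_x$ are exactly the intersections of sets $R_i$. The
\emph{corner} of a concept $x$ is $(i,k)=(\max A_x,\max B_x)$.
By~\eqref{eq:prefix},
\[
B_x=R_i\cap[1,k] \quad\text{and}\quad A_x=C_k\cap[1,i].
\]
Let $\rho_i$ be the first column in which rows $i$ and $i+1$ differ, and let
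$\sigma_k$ be the first row in which columns $k$ and $k+1$ differ. The value
is $\infty$ if there is no difference, and we put $\rho_p=\sigma_q=1$. We will
use the following observation:
\begin{equation}\label{eq:lastrow}
\text{some row after row $i$ contains } R_i\cap[1,k] \iff k<\rho_i .
\end{equation}
Indeed, such a row is lexicographically at most row $i$. It must therefore
agree with row $i$ on $[1,k]$, and then so does row $i+1$. The converse is
immediate.

\begin{lemma}\label{lem:corner}
A cell $(i,k)$ is a corner if and only if $M_{ik}=1$, $k\ge\rho_i$, and
$i\ge\sigma_k$. All corners can be listed in $O(N)$ time. In particular,
$|\Lat|=O(N)$.
\end{lemma}
\begin{proof}
Let $M_{ik}=1$, $A=C_k\cap[1,i]$, and $B=R_i\cap[1,k]$. By~\eqref{eq:prefix},
$A\times B$ consists of ones. A row outside $A$ that contains $B$ must come
after row $i$, since $k\in B$. By~\eqref{eq:lastrow}, there is no such row
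exactly when $k\ge\rho_i$. The argument for columns is symmetric, and the
first assertion follows.

To find $\rho_i$, compare the two rows from position
$\min\{a_i,a_{i+1}\}+1$ to position $\max\{b_i,b_{i+1}\}$, stopping at the
first difference. A position in this range that lies in neither window is a
difference. So all $\rho_i$ are found in $O(N)$ time. Row $i$ can distinguish
columns $k$ and $k+1$ only if $a_i\le k\le b_i$. So one pass over the rows
finds all $\sigma_k$ in $O(N)$ time.

Finally, test the cells $(i,k)$ with $\rho_i\le k\le b_i$. Put $a_{p+1}=0$.
Row $i+1$ begins with $a_{i+1}$ ones, and hence so does row $i$. Thus
$a_{i+1}<\rho_i$ and $a_{i+1}\le b_i$. The number of tested cells is at most
$\sum_i(b_i-a_{i+1})=a_1+\sum_i(b_i-a_i)=O(N)$. \qed
\end{proof}

For a concept $x$ other than the top of $\Lat$, let $\up(x)$ be the concept
$y$ for which $B_y$ is a longest proper initial segment of $B_x$. It exists,
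because the columns consisting of ones come first and form the column set of
the top. For $x$ other than the bottom, define $\down(x)$ in the same way from
the initial segments of $A_x$.

\begin{lemma}\label{lem:cover}
The arcs of the Hasse diagram of $\Lat$ are exactly the pairs $(x,\up(x))$ and
$(\down(x),x)$.
\end{lemma}
\begin{proof}
Fix $x$ other than the top, and let $i=\max A_x$. Among the concepts $y>x$,
take any one that maximizes $k=\min(B_x\setminus B_y)$. We claim that
$B_y=B_x\cap[1,k-1]$.

Otherwise $B_y$ contains a column $l>k$. Let $j=\max A_y\ge i$. Since $B_x$
and $B_y$ are initial segments of $R_i$ and $R_j$, rows $i$ and $j$ agree on
$[1,k-1]$, and $M_{jk}=0$, $M_{jl}=1$. As the columns are sorted, some row
$h<j$ has $M_{hk}=1$ and $M_{hl}=0$. This row contains $B_x\cap[1,k]$. For
$h<i$ this follows from~\eqref{eq:prefix}, and for $i\le h<j$ it holds because
row $h$ agrees with rows $i$ and $j$ on $[1,k-1]$. Now $B_x\cap R_h$ is the
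column set of a concept, and it contains $B_x\cap[1,k]$ but not $l$. This
contradicts the choice of $y$ and proves the claim.

It follows that the maximizer is unique and equals $\up(x)$. Any $z$ with
$x<z\le\up(x)$ is also a maximizer, so $\up(x)$ covers $x$. By symmetry, $x$
covers $\down(x)$.

Conversely, let $y$ cover $x$. If $A_x$ is an initial segment of $A_y$, then
$x\le\down(y)<y$, so $x=\down(y)$. Otherwise there is a row
$h\in A_y\setminus A_x$ with $h<i$. By~\eqref{eq:prefix}, $B_x\cap R_h$ is a
proper initial segment of $B_x$. It is the column set of a concept and it
contains $B_y$. Hence $x<\up(x)\le y$, so $y=\up(x)$. \qed
\end{proof}

\begin{lemma}\label{lem:lattice}
If $G$ has a restricted cover, then the Hasse diagram of $\Lat$, the map
$\gamma$, and some conjugate of $\Lat$ can be computed in $O(N)$ time.
\end{lemma}
\begin{proof}
Represent concepts by their corners. Let $S_i$ be the list of concepts $x$ for
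which $B_x$ is an initial segment of $R_i$, in order of increasing $|B_x|$,
and let $S_{p+1}$ be empty. The members of $S_i$ with $\max B_x<\rho_i$ are
exactly the members of $S_{i+1}$ with this property. By~\eqref{eq:lastrow},
the other members of $S_i$ are the concepts whose corner is in row $i$.

We can therefore maintain $S_i$ as a stack for $i=p,\dots,1$. Pop the concepts
with $\max B_x\ge\rho_i$, and push the corners of row $i$ from left to right.
When $x$ is pushed, the concept beneath it, if any, is $\up(x)$. When the row
is finished, the last concept on the stack is the image of that row under
$\gamma$. Each concept is pushed once. The symmetric sweep over the columns
gives $\down$ and the values of $\gamma$ on $V$. By Lemma~\ref{lem:cover}, we
now have the Hasse diagram.

A finite lattice has a conjugate if and only if it has a planar Hasse
diagram~\cite{BFR72}. This holds if and only if its undirected cover graph,
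with an edge joining the bottom and the top, is planar~\cite{Platt76}. By
Lemma~\ref{lem:necessary} this graph is planar, and an embedding can be found
in linear time~\cite{CNAO85}. From an embedded planar acyclic digraph with one
source and one sink on a common face, a left-first and a right-first
depth-first search give two linear orders whose intersection is the
reachability order~\cite{Kameda75,DETT99}. These two orders define a
conjugate. \qed
\end{proof}

\subsection{Choosing a Conjugate}\label{sect:sat}
Let $\lambda_0$ be the conjugate just found, and let $\lambda_1$ be its
reverse. Write $(X_\epsilon,Y_\epsilon)$ for the coordinates of
$\lambda_\epsilon$, so that $X_1=Y_0$ and $Y_1=X_0$. Using these coordinates,
we extract $E_c$ from $E^*$.

Consider the modular decomposition tree of the comparability graph of $\Lat$.
Its nodes are the strong modules, which are sets of concepts. They are the
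strong common intervals of $X_0$ and $Y_0$, and the tree can be computed from
these two orders in $O(|\Lat|)$ time~\cite{BCMR08,CP10}. An internal node is
\emph{series} if its children are totally ordered, \emph{parallel} if they are
pairwise incomparable, and \emph{prime} otherwise. We use Gallai's
theorem~\cite{Gallai67} in the following form.
\begin{itemize}
\item For every conjugate, each node is an interval of both $X$ and $Y$.
\item The conjugates are obtained exactly by making independent choices at the
nodes. At a parallel node, one chooses any linear order of the children. At a
prime node, one chooses $\epsilon\in\{0,1\}$ and orients the incomparable
pairs from different children as in $\lambda_\epsilon$.
\end{itemize}
If $\epsilon$ is chosen at a prime node, its children appear in $X$ and $Y$ in
the same order as in $X_\epsilon$ and $Y_\epsilon$. The children of a series
node have a fixed order, and those of a parallel node appear in the chosen
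order in $X$ and in its reverse in $Y$. So $(X,Y)$ is computed from the
choices by two traversals of the tree.

For an edge $uv$, let $t(uv)$ be the smallest node containing $\gamma(u)$ and
$\gamma(v)$. The edge is \emph{at} $t$ if $t(uv)=t$, and \emph{below} $t$ if
$t(uv)\subsetneq t$. If $\gamma(w)\in t$, let $t[w]$ denote the child of $t$
that contains $\gamma(w)$.

\begin{lemma}\label{lem:parallel}
Let $t$ be a parallel node, and fix a conjugate. A vertex $u\in U$ with
$\gamma(u)\in t$ is incident with a red edge at $t$ if and only if $t[u]$ is
not the last child of $t$. A vertex $v\in V$ with $\gamma(v)\in t$ is incident
with a red edge at $t$ if and only if $t[v]$ is not the first child.
\end{lemma}
\begin{proof}
It suffices to show that every child $c$ of $t$ meets both $\gamma(U)$ and
$\gamma(V)$. Take $x\in c$, take $y$ in another child, and choose
$u\in A_x\setminus A_y$. Then $\gamma(u)\le x$ and $\gamma(u)\not\le y$. Since
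$t$ is an interval of both $X$ and $Y$, an element outside $t$ that is below
$x$ is also below $y$. Hence $\gamma(u)\in t$, and as it is comparable with
$x$, it lies in $c$. The argument for $V$ is dual. \qed
\end{proof}

The next lemma locates the configurations $(C)$ in the tree.

\begin{lemma}\label{lem:C}
Fix a conjugate. Let $uv$ be a non-red edge, let $t=t(uv)$, and let $\bar uv$
and $u\bar v$ be red edges. Then $\bar u\bar v$ is a non-edge if and only if
$uv$ is uncommitted and one of the following holds, where in (b)--(d) the node
$t$ is prime and $\epsilon$ is the choice made at $t$:
\begin{enumerate}
\item[(a)] both red edges are below $t$;
\item[(b)] $\bar uv$ is at $t$, $u\bar v$ is below $t$, and
$Y_\epsilon(\bar u)<Y_\epsilon(u)$;
\item[(c)] $\bar uv$ is below $t$, $u\bar v$ is at $t$, and
$Y_\epsilon(v)<Y_\epsilon(\bar v)$;
\item[(d)] both red edges are at $t$, and
$Y_\epsilon(\bar u)<Y_\epsilon(\bar v)$.
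\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:types}, we have
\begin{equation}\label{eq:chain}
X(\bar u)<X(v)<X(u)<X(\bar v).
\end{equation}
So $\bar u\bar v$ is a non-edge if and only if $Y(\bar u)<Y(\bar v)$. In that
case $Y(v)<Y(\bar u)<Y(\bar v)<Y(u)$. Then $\gamma(v)<\gamma(u)$, and the
$Y$-interval $t$ contains $\gamma(\bar u)$ and $\gamma(\bar v)$. Thus either
side of the equivalence implies that $uv$ is uncommitted and that both red
edges are at or below $t$. We may assume this.

The node $t$ is not parallel, since $uv$ is at $t$. If a red edge is at $t$,
it is not series either, and so it is prime. The children of $t$ are
$X$-intervals and $t[v]\ne t[u]$, so~\eqref{eq:chain} gives
$t[\bar u]\ne t[\bar v]$. Hence $Y(\bar u)<Y(\bar v)$ holds exactly when
$t[\bar u]$ precedes $t[\bar v]$ in $Y$. If $\bar uv$ is below $t$, then
$t[\bar u]=t[v]$, and we may replace $\bar u$ by $v$ in this comparison. If
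$u\bar v$ is below $t$, we may likewise replace $\bar v$ by $u$. When both are
below $t$, the comparison becomes $Y(v)<Y(u)$, which is true. The other three
cases give (b)--(d). \qed
\end{proof}

We now define a 2CNF formula $\phi$. For a vertex $w$, let $T(w)$ be the set
of nodes $t(e)$, where $e$ ranges over the edges of $E_c\cup F$ incident with
$w$. These nodes all contain $\gamma(w)$, so they are nested. The variables
and their intended meanings are:
\begin{itemize}
\item $\vdir_t$ for each prime node $t$, the choice made at $t$;
\item $\vfirst_c$ and $\vlast_c$ for each child $c$ of a parallel node, saying
that $c$ is the first or the last child, respectively;
\item $\vlow_{w,t}$ for each vertex $w$ and each $t\in T(w)$, saying that $w$
is incident with a red edge below $t$.
\end{itemize}
For $t\in T(w)$, the statement that $w$ is incident with a red edge at $t$ is
expressed by a literal or constant $\vred_{w,t}$. If $t$ is series, it is
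false. If $t$ is prime, it is a function of $\vdir_t$, found by inspecting the
committed edges at $t$ incident with $w$. If $t$ is parallel, then by
Lemma~\ref{lem:parallel} it is $\neg\vlast_{t[w]}$ for $w\in U$ and
$\neg\vfirst_{t[w]}$ for $w\in V$. For prime $t$, we also put
\begin{align*}
\alpha_\epsilon(v,t)&=\min\{Y_\epsilon(\bar u) \mid
 \bar uv \text{ is at $t$ and is red under } \lambda_\epsilon\},\\
\beta_\epsilon(u,t)&=\max\{Y_\epsilon(\bar v) \mid
 u\bar v \text{ is at $t$ and is red under } \lambda_\epsilon\},
\end{align*}
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$.

The clauses fall into four groups. Along with them we build a digraph $D_t$ on
the children of each parallel node $t$.
\begin{enumerate}
\item[(I)] At each parallel node, at most one child has $\vfirst$ true, at
most one has $\vlast$ true, and no child has both. To say that at most one of
$y_1,\dots,y_k$ is true, we use new variables $s_i$ and the $O(k)$ clauses
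$y_i\Rightarrow s_i$, $s_i\Rightarrow s_{i+1}$, and
$s_i\Rightarrow\neg y_{i+1}$.
\item[(II)] Let $uv\in F$ be committed, and let $t=t(uv)$. If $t$ is prime,
add $(\vdir_t\ne\epsilon)$ for the value $\epsilon$ that makes $uv$ red. If
$t$ is parallel, add the arc $t[v]\to t[u]$ to $D_t$, and add the clauses
$(\neg\vlast_{t[v]})$ and $(\neg\vfirst_{t[u]})$.
\item[(III)] For consecutive members $t\subsetneq t'$ of $T(w)$, add
$\vlow_{w,t}\Rightarrow\vlow_{w,t'}$ and
$\vred_{w,t}\Rightarrow\vlow_{w,t'}$.
\item[(IV)] Let $uv\in F$ be uncommitted, and let $t=t(uv)$. Add
$(\neg\vlow_{u,t}\vee\neg\vlow_{v,t})$. If $t$ is prime, add also, for
$\epsilon=0,1$,
\[
\begin{array}{ll}
(\vdir_t\ne\epsilon)\vee\neg\vlow_{u,t}\quad
 & \text{if } \alpha_\epsilon(v,t)<Y_\epsilon(u),\\
(\vdir_t\ne\epsilon)\vee\neg\vlow_{v,t}
 & \text{if } Y_\epsilon(v)<\beta_\epsilon(u,t),\\
(\vdir_t\ne\epsilon)
 & \text{if } \alpha_\epsilon(v,t)<\beta_\epsilon(u,t).
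\end{array}
\]
\end{enumerate}
The four kinds of clauses in (IV) correspond to cases (a)--(d) of
Lemma~\ref{lem:C}.

\begin{lemma}\label{lem:sat}
A good conjugate exists if and only if $\phi$ is satisfiable and every $D_t$
is acyclic. Given the output of Lemma~\ref{lem:lattice}, one can decide this
and find a good conjugate in $O(N+|F|)$ time.
\end{lemma}
\begin{proof}
Given a good conjugate, assign the variables their intended meanings. Groups
(I) and (III) are then satisfied. As no edge of $F$ is red, group (II) is
satisfied and the arcs of $D_t$ follow the chosen order of the children. By
Lemma~\ref{lem:C}, a violated clause of (IV) would exhibit a configuration
$(C)$.

Conversely, take a satisfying assignment and suppose that every $D_t$ is
acyclic. At a prime node $t$, choose $\vdir_t$. At a parallel node $t$, groups
(I) and (II) ensure that at most one child is marked first, that at most one
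other child is marked last, and that these are a source and a sink of $D_t$,
respectively. Choose a topological order of $D_t$ that puts the marked
children, if any, in these places. In the resulting conjugate, no edge of $F$
is red.

If $w$ is incident with a red edge at $t$, then $t\in T(w)$ and $\vred_{w,t}$
is true in the assignment. For prime $t$ this is the definition. For parallel
$t$ it holds because a child that is not placed last [resp., first] is not
marked last [resp., first]. By (III), $\vlow_{w,t'}$ is therefore true
whenever $t'\in T(w)$ and $w$ is incident with a red edge below $t'$. By
Lemma~\ref{lem:C}, any configuration $(C)$ would now violate a clause of (IV).
So the conjugate is good.

It remains to bound the time. Constant-time queries for lowest common
ancestors~\cite{HT84} give the node $t(e)$ of each $e\in E_c\cup F$. The child
$t[w]$ at a parallel node is the lowest common ancestor of $\gamma(w)$ and an
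end of that child, but it is simpler to find all the required children in one
depth-first traversal, keeping the current root path in an array indexed by
depth. Bucket sorting the incidences $(w,e)$ by $w$ and by the depth of $t(e)$
yields the ordered sets $T(w)$, of total size at most $2|E_c\cup F|$. One scan
of the sorted list gives all $\vred_{w,t}$, $\alpha_\epsilon$, and
$\beta_\epsilon$. Thus $\phi$ and the digraphs have total size $O(N+|F|)$ and
are built within that time. Both 2SAT~\cite{APT79} and topological sorting
take linear time. \qed
\end{proof}

\subsection{Extending the Red Edges}\label{sect:add}
A good conjugate gives both chain graphs by explicit formulas. For $u\in U$,
let $\mu(u)$ be the maximum of $Y(v)$ over the red edges $uv$, or $0$ if there
is none. Sort $U$ by nondecreasing $\mu$, breaking ties by nonincreasing $X$,
and let $\kappa(u)$ be the position of $u$. For $v\in V$, let $\kappa(v)$ be
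the minimum of $\kappa(u)$ over the red edges $uv$, or $p+1$ if there is none.
These numbers are computed in $O(N)$ time. Define the edge sets
\[
E(G_1)=\{uv \mid \kappa(u)\ge\kappa(v)\}, \qquad
E(G_2)=\{uv \mid X(u)>X(v)\}.
\]

\begin{lemma}\label{lem:add}
If the conjugate is good, then $(G_1,G_2)$ is a restricted cover of $G$.
\end{lemma}
\begin{proof}
Both graphs have nested neighborhoods. By~\eqref{eq:types}, $G_2$ consists of
the non-red edges, and by definition $G_1$ contains the red ones. It remains
to show that every edge $uv$ of $G_1$ is in $E\setminus F$.

There is a red edge $\bar uv$ with $\kappa(\bar u)\le\kappa(u)$. Hence
$\mu(u)\ge\mu(\bar u)\ge Y(v)\ge1$, so there is a red edge $u\bar v$ with
$Y(\bar v)=\mu(u)$. Then $Y(u)>Y(\bar v)\ge Y(v)$, and therefore $uv\in E$.

Suppose $uv\in F$. Then $uv$ is not red, so~\eqref{eq:chain} holds, and
$\bar u\bar v$ is a non-edge or a red edge. Since there is no configuration
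$(C)$, it is red. Thus $\mu(\bar u)\ge Y(\bar v)=\mu(u)$. Together with
$X(\bar u)<X(u)$, this gives $\kappa(\bar u)>\kappa(u)$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:band1}, \ref{lem:sort}, \ref{lem:necessary},
\ref{lem:lattice}, \ref{lem:sat}, and~\ref{lem:add}, there is a constant $c$
such that the five steps find a restricted cover within $c(n+m)$ operations
whenever one exists. On an arbitrary instance, run them for at most this many
operations, and reject if they fail or do not finish.

Otherwise, check the two chain graphs. For each of them, count the pairs that
satisfy its defining inequality, using bucket sort, and compare with the
number of edges of $G$ that satisfy it. The counts agree exactly when the
chain graph is a subgraph of $G$. One scan of $E$ then checks that all edges
are covered and that $G_1$ avoids $F$. Output the cover if all checks succeed,
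and reject otherwise. \qed
\end{proof}

\subsection{Drawing Triangles and Trapezoids}\label{sect:draw}
Let $P=(W,\prec)$ be a partial order, and take $G=G_P$. By the proof of
Lemma~\ref{lem:band2}, each edge $ww'$ is uncommitted, so
$\gamma(w')<\gamma(w)$. For any conjugate, we may thus define the intervals
\[
I_w=[X(w'),\,X(w)-\tfrac12], \qquad J_w=[Y(w'),\,Y(w)-\tfrac12].
\]
By~\eqref{eq:types}, $u\prec w$ if and only if $I_u$ lies to the left of $I_w$
and $J_u$ lies to the left of $J_w$. So these intervals span trapezoids that
represent $P$. For triangles, we keep the intervals $I_w$ as bases and choose
apices.

\begin{lemma}\label{lem:apex}
Given the Hasse diagram of $\Lat$, the map $\gamma$, and a good conjugate for
$(G_P,E_0)$, triangles representing $P$ can be constructed in $O(N)$ time.
\end{lemma}
\begin{proof}
The base $I_u$ lies to the left of $I_w$ exactly when $u\prec w$ or $uw'$ is
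red. Let $D$ be the digraph on $W$ with an \emph{order arc} $u\to w$ whenever
$u\prec w$, and a \emph{red arc} $w\to u$ whenever $uw'$ is red. If the apices
are placed in a topological order of $D$, the triangle of $u$ lies to the left
of the triangle of $w$ exactly when $u\prec w$.

We show that $D$ is acyclic. It has no loops, and the order arcs are
transitive. The red arcs are transitive too. Indeed, let $w\to v\to u$ be red
arcs, so that $vw'$ and $uv'$ are red edges. Then $X(u)<X(v')<X(v)<X(w')$, and
$uw'$ is a non-edge or a red edge. Since $vv'\in E_0$ and there is no
configuration $(C)$, it is red. Consequently, a shortest cycle of $D$ would
alternate between the two kinds of arcs. But a red arc $w\to u$ followed by an
order arc $u\to v$ gives $Y(w')<Y(u)\le Y(v')$, and this cannot continue
around a cycle.

The digraph $D$ may be dense, so we sort a sparse substitute. Take the Hasse
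diagram of $\Lat$, directed upward. For each $w\in W$, add a node $\hat w$
with arcs $\gamma(w')\to\hat w\to\gamma(w)$. For each red edge $uw'$, add the
arc $\hat w\to\hat u$. There is a path from $\hat u$ to $\hat w$ through one
or more concepts, and through no other new node, exactly when
$\gamma(u)\le\gamma(w')$, that is, when $u\prec w$. Hence this digraph is
acyclic, and its topological orders induce topological orders of $D$. It has
size $O(N)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:recognition}]
Suppose that the input $H$ is a simple-triangle graph. Find a linear extension
of a transitive orientation $P$ of its complement~\cite{MS99}, and apply
Lemma~\ref{lem:band2} to obtain a band with $N=O(n+m)$. By
Theorems~\ref{thm:invariant} and~\ref{thm:mertzios}, $(G_P,E_0)$ has a
restricted cover. Steps~2--4 and Lemma~\ref{lem:apex} then give a
representation in $O(n+m)$ time. If $H$ is a trapezoid graph, we take
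$F=\emptyset$ and use the intervals $I_w$ and $J_w$ instead.

On an arbitrary input, impose the same time limit, reject on failure, and
check the representation as follows. Two trapezoids, possibly degenerate,
intersect if and only if their upper intervals meet, their lower intervals
meet, or their left endpoints occur in opposite orders on the two lines. The
coordinates are half-integers of size $O(n+m)$ and can be bucket sorted. The
pairs of the first two kinds are listed by a sweep, and those of the third
kind by insertion sort, at constant cost per pair. Reject as soon as one of
the three lists has more than $m$ pairs. Otherwise compare their union with
$E(H)$ by radix sort, and accept if the two sets are equal. This takes
$O(n+m)$ time. In particular, the transitivity of $P$ never has to be tested.
\qed
\end{proof}

\section{Concluding Remarks}
We have solved the restricted 2-chain subgraph cover problem in $O(n+m)$ time,
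and obtained the same bound for recognizing simple-triangle graphs and
trapezoid graphs. These bounds are linear in the size of the input. They rest
on two facts: the relevant concept lattice can be built from $O(n+m)$ cells of
the matrix, and the existence of a good conjugate can be expressed by a 2CNF
formula and acyclicity conditions of the same size.

Our recognition algorithms return a representation when they accept, but no
obstruction when they reject. It would be useful to have a short certificate
in that case as well. We also do not address the isomorphism problem for
simple-triangle graphs, which was left open in~\cite{Takaoka17}.

\begin{thebibliography}{99}
\bibitem{APT79} Aspvall, B., Plass, M.F., Tarjan, R.E.: A linear-time
algorithm for testing the truth of certain quantified Boolean formulas.
Inf. Process. Lett. 8, 121--123 (1979)
\bibitem{BFR72} Baker, K.A., Fishburn, P.C., Roberts, F.S.: Partial orders of
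dimension 2. Networks 2, 11--28 (1972)
\bibitem{BCMR08} Bergeron, A., Chauve, C., de Montgolfier, F., Raffinot, M.:
Computing common intervals of $K$ permutations, with applications to modular
decomposition of graphs. SIAM J. Discrete Math. 22, 1022--1039 (2008)
\bibitem{BP15} Brucker, F., Pr\'ea, P.: Totally balanced formal context
representation. In: Proc. ICFCA 2015. Springer (2015)
\bibitem{COS08} Cerioli, M.R., Oliveira, F.S., Szwarcfiter, J.L.:
Linear-interval dimension and PI orders. Electron. Notes Discrete Math. 30,
111--116 (2008)
\bibitem{CNAO85} Chiba, N., Nishizeki, T., Abe, S., Ozawa, T.: A linear
algorithm for embedding planar graphs using PQ-trees. J. Comput. Syst. Sci.
30, 54--76 (1985)
\bibitem{Cogis82} Cogis, O.: On the Ferrers dimension of a digraph. Discrete
Math. 38, 47--52 (1982)
\bibitem{CK87} Corneil, D.G., Kamula, P.A.: Extensions of permutation and
interval graphs. Congr. Numer. 58, 267--275 (1987)
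\bibitem{CP10} Crespelle, C., Paul, C.: Fully dynamic algorithm for
recognition and modular decomposition of permutation graphs. Algorithmica 58,
405--432 (2010)
\bibitem{DGP88} Dagan, I., Golumbic, M.C., Pinter, R.Y.: Trapezoid graphs and
their coloring. Discrete Appl. Math. 21, 35--46 (1988)
\bibitem{DETT99} Di Battista, G., Eades, P., Tamassia, R., Tollis, I.G.: Graph
Drawing: Algorithms for the Visualization of Graphs. Prentice Hall (1999)
\bibitem{DM41} Dushnik, B., Miller, E.W.: Partially ordered sets. Amer. J.
Math. 63, 600--610 (1941)
\bibitem{ES93} Eschen, E.M., Spinrad, J.P.: An $O(n^2)$ algorithm for
circular-arc graph recognition. In: Proc. SODA 1993, 128--137 (1993)
\bibitem{FJ19} Francis, M.C., Jacob, D.: The lexicographic method for the
threshold cover problem. arXiv:1912.05819 (2019)
\bibitem{Gallai67} Gallai, T.: Transitiv orientierbare Graphen. Acta Math.
Acad. Sci. Hungar. 18, 25--66 (1967)
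\bibitem{GW99} Ganter, B., Wille, R.: Formal Concept Analysis: Mathematical
Foundations. Springer (1999)
\bibitem{HKM91} Habib, M., Kelly, D., M\"ohring, R.H.: Interval dimension is a
comparability invariant. Discrete Math. 88, 211--229 (1991)
\bibitem{HT84} Harel, D., Tarjan, R.E.: Fast algorithms for finding nearest
common ancestors. SIAM J. Comput. 13, 338--355 (1984)
\bibitem{Kameda75} Kameda, T.: On the vector representation of the
reachability in planar directed graphs. Inf. Process. Lett. 3, 75--77 (1975)
\bibitem{Lubiw87} Lubiw, A.: Doubly lexical orderings of matrices. SIAM J.
Comput. 16, 854--879 (1987)
\bibitem{MS94} Ma, T.-H., Spinrad, J.P.: On the 2-chain subgraph cover and
related problems. J. Algorithms 17, 251--268 (1994)
\bibitem{MS99} McConnell, R.M., Spinrad, J.P.: Modular decomposition and
transitive orientation. Discrete Math. 201, 189--241 (1999)
\bibitem{Mertzios15} Mertzios, G.B.: The recognition of simple-triangle graphs
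and of linear-interval orders is polynomial. SIAM J. Discrete Math. 29,
1150--1185 (2015)
\bibitem{PT87} Paige, R., Tarjan, R.E.: Three partition refinement algorithms.
SIAM J. Comput. 16, 973--989 (1987)
\bibitem{Platt76} Platt, C.R.: Planar lattices and planar graphs. J. Combin.
Theory Ser. B 21, 30--39 (1976)
\bibitem{Spinrad93} Spinrad, J.P.: Doubly lexical ordering of dense 0--1
matrices. Inf. Process. Lett. 45, 229--235 (1993)
\bibitem{Takaoka17} Takaoka, A.: Recognizing simple-triangle graphs by
restricted 2-chain subgraph cover. In: Proc. WALCOM 2017. Springer (2017).
arXiv:1605.07322
\bibitem{Takaoka18} Takaoka, A.: A vertex ordering characterization of
simple-triangle graphs. Discrete Math. 341, 3281--3287 (2018)
\bibitem{Takaoka20} Takaoka, A.: A recognition algorithm for simple-triangle
graphs. Discrete Appl. Math. 282, 196--207 (2020). arXiv:1710.06559
\bibitem{Yannakakis82} Yannakakis, M.: The complexity of the partial order
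dimension problem. SIAM J. Algebraic Discrete Methods 3, 351--358 (1982)
\bibitem{Zschalig07} Zschalig, C.: Bipartite Ferrers-graphs and planar concept
lattices. In: Proc. ICFCA 2007. Springer (2007)
\end{thebibliography}

\end{document}
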